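\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,euscript}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\U}{\EuScript{U}}
\newcommand{\X}{\EuScript{X}}
\newcommand{\Y}{\EuScript{Y}}
\newcommand{\Z}{\EuScript{Z}}
\newcommand{\drop}{\setminus}
\newcommand{\none}{\varnothing}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\co}{\mathrm{co}}

\begin{document}

\title[Lattice of Eisenstein flows]{The lattice of Eisenstein flows\\
of a sixth-root-of-unity matroid}
\author{Claude}
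\date{Autonomous unpublished manuscript}

\keywords{sixth-root-of-unity matroid, Eisenstein lattice, isometry,
reconstruction}
\subjclass{05B35, 52C07}

\begin{abstract}
For a complex matrix $M$ whose nonzero minors are sixth roots of unity,
let $\Lambda(M)$ be the lattice of vectors in $\ker(M)$ with Eisenstein
integer coordinates.  Su and Wagner proved that a regular matroid is
determined, up to co-loops, by its lattice of integer flows, and
conjectured an analogue for the lattices $\Lambda(M)$.  We prove that
$\Lambda(M)$, regarded only as a Euclidean lattice, determines the matroid
of $M$ up to co-loops.  The converse half of the conjecture holds for
$3$-connected matroids but not in general.  We replace it by an exact
criterion:\ two such lattices are isometric if and only if their spaces of
flows differ by an explicit partial complex conjugation.  Arbitrary
positive lengths on the elements are also allowed.
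\end{abstract}

\maketitle

\section{Introduction.}

Let $\zeta=\mathrm{e}^{2\pi\mathrm{i}/3}$, let $\EE=\ZZ[\zeta]$ be the ring
of Eisenstein integers, and let $\mu_6$ be its group of units.  A
\emph{$\sqrt[6]{1}$ matrix} is a complex matrix $M$ with all of its minors
in $\{0\}\cup\mu_6$, and its column-matroid $(\M,E)$ is a
\emph{sixth-root-of-unity matroid}.  These are the matroids representable
over both $\FF_3$ and $\FF_4$ (see \cite{Whi}), and they include all regular
matroids.  The \emph{lattice of Eisenstein flows} of $M$ is
$$
\Lambda(M)=\ker(M)\cap\EE^E,
\qquad\text{with the form}\qquad
q(\beta)=\sum_{e\in E}|\beta(e)|^2.
$$
An \emph{isometry} of such lattices is an isomorphism of abelian groups
that preserves $q$.  An \emph{$\EE$-isometry} is an isometry that is also
$\EE$-linear, and hence preserves the Hermitian inner product.

How much of $\M$ can be recovered from $\Lambda(M)$?  Every flow vanishes on
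the co-loops, so the best one can hope for is the matroid $\M_\bullet$
obtained by contracting them.  Su and Wagner \cite{SW}, answering a question
raised by Bacher, de~la~Harpe, and Nagnibeda \cite{BHN}, show that for
regular $\M$ the lattice of integer flows determines $\M_\bullet$.
Versions with edge lengths are due to Caporaso and Viviani \cite{CV} for
graphs and to Brannetti, Melo, and Viviani \cite{BMV} for regular matroids.
Greene \cite{Gr} recovers a graphic matroid from the $d$-invariant of the
lattice, and Mandelshtam \cite{Ma} characterizes the lattices of regular
matroids by their conorms.  All of these results concern regular matroids.

In Subsection 5.4 of \cite{SW} it is conjectured that two
sixth-root-of-unity matroids have isometric lattices of Eisenstein flows if
and only if they are isomorphic except for co-loops.  We prove the
reconstruction half of this conjecture.

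\begin{THM}\label{main}
Let $M$ and $N$ be $\sqrt[6]{1}$ matrices, representing $\M$ and $\N$.
If $\Lambda(M)$ and $\Lambda(N)$ are isometric, then $\M_\bullet$ and
$\N_\bullet$ are isomorphic.
\end{THM}

An isometry between lattices of integer flows extends $\EE$-linearly, so
Theorem \ref{main} contains the reconstruction theorem of \cite{SW}.

The other half of the conjecture, which is also stated separately in
\cite{SW}, is false.  This already follows from a computer calculation of
Baker, Ding, and Zhuang \cite[Section 3]{BDZ}.  They find two
representations of one matroid whose Jacobian groups have non-isomorphic
$7$-parts, and these $7$-parts are isometry invariants.  Example \ref{eg1}
is a smaller counterexample that can be checked by hand.  It remains to
decide exactly when two of the lattices are isometric.

Let $F(M)$ be the space $\ker(M)$ with the co-loop coordinates omitted.
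Two subspaces of $\CC^n$ are \emph{equivalent} if they differ by permuting
coordinates and multiplying coordinates by elements of $\mu_6$.  They are
\emph{twists} of one another if they are equivalent, respectively, to the
row-spaces of complex matrices of the forms
\begin{equation}\label{twist}
\begin{aligned}
T&=\begin{bmatrix}
X_0 & O & X_1 & X_1 & X_1\\
O & Y_0 & Y_1 & \zeta Y_1 & \zeta^2 Y_1
\end{bmatrix},\\[1ex]
T'&=\begin{bmatrix}
X_0 & O & X_1 & X_1 & X_1\\
O & \ov{Y_0} & \ov{Y_1} & \zeta\,\ov{Y_1} & \zeta^2\,\ov{Y_1}
\end{bmatrix}.
\end{aligned}
\end{equation}
Here a bar denotes complex conjugation, and blocks are allowed to be empty.

\begin{THM}\label{class}
Let $M$ and $N$ be $\sqrt[6]{1}$ matrices.\\
\textup{(a)}\ $\Lambda(M)$ and $\Lambda(N)$ are $\EE$-isometric if and only
if $F(M)$ and $F(N)$ are equivalent.\\
\textup{(b)}\ $\Lambda(M)$ and $\Lambda(N)$ are isometric if and only if
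$F(M)$ and $F(N)$ are twists of one another.
\end{THM}

\begin{CORO}
With $M$ and $N$ as in Theorem \ref{main}, suppose that $\M_\bullet$ is
$3$-connected or regular.  Then $\Lambda(M)$ and $\Lambda(N)$ are isometric
if and only if $\M_\bullet$ and $\N_\bullet$ are isomorphic.
\end{CORO}
\begin{proof}
Any two $\sqrt[6]{1}$ representations of a $3$-connected or regular matroid
agree up to row operations, scaling of columns by $\mu_6$, and complex
conjugation (see \cite[Lemma 5.8]{Whi} and
\cite[Theorems 2.6 and 2.7]{BDZ}).  Thus, if $\M_\bullet$ and $\N_\bullet$
are isomorphic then $F(N)$ is equivalent to $F(M)$ or to its conjugate, and
the lattices are isometric.  The converse is Theorem \ref{main}.
\end{proof}

The proof in \cite{SW} begins by recognizing signed circuits as the nonzero
flows $\alpha$ for which every splitting $\alpha=\beta+\gamma$ into nonzero
flows has $q(\alpha)<q(\beta)+q(\gamma)$.  This test fails over $\EE$:\ the
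flow $(1,\zeta,\zeta^2)$ of the matrix $[1\ 1\ 1]$ passes it, but is not
supported on a circuit.  Our strategy is to recognize the coordinate
functionals instead.

There are three main ideas.  The first is that, among all ways of writing
$q$ as a weighted sum of squared moduli of integral functionals, the
coordinates give the one of greatest total weight.  The second is that
Sylow's theorem allows two $\EE$-module structures on the same lattice to be
made to commute, which leads to (\ref{twist}).  The third is needed because
a twist can change the representation in an essential way (Example
\ref{eg2}).  We show that the common independent sets of the upper and lower
halves of $T$ form a ternary matroid, and that on each component of this
matroid one of the two halves is real in a suitable sense.  This yields an
isomorphism between the reductions of $T$ and $T'$ to $\FF_3$.

Section 2 collects preliminary facts.  Section 3 develops the first two
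ideas and proves Theorem \ref{class}.  Section 4 develops the third and
proves Theorem \ref{main}.  Section 5 treats lengths and cuts, and gives two
examples.

\section{Preliminaries.}

\subsection{Unimodular systems.}

Let $\mu_3=\{1,\zeta,\zeta^2\}$ and $\theta=\zeta-\zeta^2=\sqrt{-3}$.  Then
$\theta$ is a unit multiple of $\zeta-1$, and $\EE/\theta\EE=\FF_3$.  Square
brackets around an element of an $\EE$-module denote its reduction modulo
$\theta$.  Note that $[\zeta]=1$, and that $[\ov{c}]=[c]$ for all $c\in\EE$.

A finite family $\Phi$ of complex vectors, with span $V$, is
\emph{unimodular} if all the bases of $V$ contained in $\Phi$ have the same
determinant up to a factor in $\mu_6$.  Zero and repeated vectors are
permitted.  Let $L(\Phi)$ be the $\EE$-module generated by $\Phi$.

\begin{LMA}\label{uni}
Let $\Phi$ be unimodular, with span $V$, and let $L=L(\Phi)$.\\
\textup{(a)}\ Every basis of $V$ contained in $\Phi$ is an $\EE$-basis of
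$L$.\\
\textup{(b)}\ If $\Psi\subseteq\Phi$ has span $W$, then $\Psi$ is
unimodular, $L(\Psi)=L\cap W$, and the image of $\Phi$ in $V/W$ is
unimodular.\\
\textup{(c)}\ The image of $\Phi$ in $L/\theta L$ represents over $\FF_3$
the same matroid that $\Phi$ represents over $\CC$.
\end{LMA}
\begin{proof}
Part (a) is Cramer's Rule.  For (b), extend a basis of $W$ contained in
$\Psi$ to a basis of $V$ contained in $\Phi$.  For (c), every determinant
relative to a basis of $L$ is zero or a unit.
\end{proof}

In particular, if $\phi\in\Phi$ then $L\cap\CC\phi=\EE\phi$, and parallel
nonzero members of $\Phi$ differ by a unit.

\subsection{Coordinate functionals.}

Let $M$ be a $\sqrt[6]{1}$ matrix and let $\Lambda=\Lambda(M)$.  After
permuting columns we have $\ker(M)=\ker[I\ Q]$ for some $\sqrt[6]{1}$ matrix
$Q$, and the rows of $[-Q^{\mathsf T}\ I]$ form an $\EE$-basis of $\Lambda$.
Define $\phi_e:\Lambda\to\EE$ by $\phi_e(\beta)=\beta(e)$.  In the dual
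basis these functionals are the columns of $[-Q^{\mathsf T}\ I]$.  They
therefore form a unimodular family that generates $\Hom_\EE(\Lambda,\EE)$
and represents the dual matroid $\M^*$.  The nonzero $\phi_e$ represent
$(\M_\bullet)^*$.  Written as columns in any complex basis, they form a
matrix with row-space $F(M)$.

\subsection{Connectivity and matroid intersection.}

We abbreviate $A\cup\{e\}$ to $A+e$ and $A\drop\{e\}$ to $A-e$.  We use the
following facts about a connected matroid $\M$ (see Chapter 4 of \cite{Ox}).
Any two elements lie in a common circuit and in a common cocircuit.  For
each element $e$, at least one of $\M\drop e$ and $\M/e$ is connected.  For
each base $B$, the \emph{fundamental graph} is connected; this is the
bipartite graph joining $b\in B$ to $e\notin B$ when $B-b+e$ is a base.

We also use Edmonds' matroid intersection theorem (see Section 11.3 of
\cite{Ox}).  For matroids $\X$ and $\Y$ on a set $A$, the maximum size of a
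common independent set equals the minimum of $r_\X(A_1)+r_\Y(A_2)$ over all
partitions $A=A_1\cup A_2$, in which a part may be empty.

\section{Recovering the coordinates, and proof of Theorem 2.}

\subsection{An extremal property.}

Over $\ZZ$, the analogue of the next proposition follows from the theorem of
Melo and Viviani \cite{MV} that matroidal cones belong to the perfect cone
decomposition.  Their proof uses Seymour's decomposition of regular
matroids.  The induction below needs no structure theory.

\begin{PROP}\label{extremal}
Let $\Lambda$ be a free $\EE$-module of finite rank, and let
$L=\Hom_\EE(\Lambda,\EE)$.  Let $(\phi_e)$ be a unimodular family of nonzero
vectors that generates $L$, and let $(\psi_j)$ be any finite family of
nonzero vectors in $L$.  Suppose that positive real weights $w_e$ and $v_j$
satisfy
$$
\sum_j v_j|\psi_j|^2\leq\sum_e w_e|\phi_e|^2\quad\text{on }\Lambda.
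$$
Then $\sum_j v_j\leq\sum_e w_e$.  If the totals are equal, then every
$\psi_j$ is a unit multiple of some $\phi_e$, and the two families have the
same weight on each complex line.
\end{PROP}
\begin{proof}
We use induction on the rank of $\Lambda$, the case of rank zero being
vacuous.  Assume that $\sum_j v_j\geq\sum_e w_e$.  For a line
$\lambda=\CC\phi_e$, let $v(\lambda)$ and $w(\lambda)$ be the weights of the
two families on $\lambda$.  Restrict all functionals to $\ker(\phi_e)$, whose
dual is $L/\EE\phi_e$.  Exactly those in $\lambda$ become zero.  By Lemma
\ref{uni}(b) the induction hypothesis applies to the others, so that
$$
\sum_j v_j-v(\lambda)\leq\sum_e w_e-w(\lambda).
$$
Hence $v(\lambda)\geq w(\lambda)$.  Choose one member $\phi_\lambda$ of
$(\phi_e)$ on each such line.  Every $\psi_j\in\lambda$ equals
$c\phi_\lambda$ for some nonzero $c\in\EE$, and $|c|\geq1$.  Therefore
$$
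\sum_j v_j|\psi_j|^2
\geq\sum_\lambda v(\lambda)|\phi_\lambda|^2
\geq\sum_\lambda w(\lambda)|\phi_\lambda|^2
=\sum_e w_e|\phi_e|^2.
$$
By hypothesis, equality holds throughout.  So every $\psi_j$ lies on one of
these lines, every $c$ is a unit, and $v(\lambda)=w(\lambda)$ for every
$\lambda$.  In particular, the totals are equal.
\end{proof}

\subsection{Real functionals.}

Let $\Lambda=\Lambda(M)$, let $L=\Hom_\EE(\Lambda,\EE)$, and let
$\Lambda^\vee=\Hom_\ZZ(\Lambda,\ZZ)$.  For $\phi\in L$ put
$\phi^\flat=(2/\sqrt3)\,\mathrm{Im}\,\phi$.  The map $\phi\mapsto\phi^\flat$
is a group isomorphism from $L$ to $\Lambda^\vee$, as one checks in rank
one, and
\begin{equation}\label{hexagon}
\sum_{u\in\mu_6}\big((u\phi)^\flat\big)^2=4|\phi|^2.
\end{equation}
Define a function $w_M$ on $\Lambda^\vee$ by letting $w_M(0)=0$ and, for
$\phi\neq0$, letting $w_M(\phi^\flat)$ be the number of $e\in E$ with
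$\phi\in\mu_6\phi_e$.  By (\ref{hexagon}),
$$
4q=\sum_{\chi\in\Lambda^\vee}w_M(\chi)\,\chi^2
\qquad\text{and}\qquad
\sum_{\chi\in\Lambda^\vee}w_M(\chi)=6\,|E(\M_\bullet)|.
$$

\begin{PROP}\label{weights}
Every isometry from $\Lambda(M)$ to $\Lambda(N)$ carries $w_M$ to $w_N$.
\end{PROP}
\begin{proof}
Use the isometry to identify the two lattices.  By symmetry we may assume
that $\sum w_N\geq\sum w_M$.  Work with the $\EE$-module structure that
comes from $M$.  Evaluate the identity
$4q=\sum_{\psi\in L}w_N(\psi^\flat)(\psi^\flat)^2$ at $u\beta$, and average
over $u\in\mu_6$.  By (\ref{hexagon}) this gives
$$
\sum_{\psi\in L}\frac{w_N(\psi^\flat)}{6}\,|\psi|^2=q=\sum_e|\phi_e|^2.
$$
The total weight on the left is at least $|E(\M_\bullet)|$.  Proposition
\ref{extremal} now shows that $\sum w_N=\sum w_M$, and that
$$
w_M(\phi^\flat)=\frac16\sum_{u\in\mu_6}w_N\big((u\phi)^\flat\big)
\quad\text{for all }\phi\in L.
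$$
Thus $w_M$ is the image of $w_N$ under an orthogonal projection of
$\ell^2(\Lambda^\vee)$.  Since the totals are equal, the same holds with $M$
and $N$ exchanged.  The two functions therefore have the same norm, and a
projection fixes any vector whose norm it preserves.
\end{proof}

\subsection{Proof of Theorem 2.}

We need one fact about finite groups.

\begin{LMA}\label{sylow}
Let $G$ be a finite group of linear automorphisms of a real vector space $V$
of finite dimension.  If $g,h\in G$ satisfy $g^2+g+1=h^2+h+1=0$, then some
conjugate of $h$ in $G$ commutes with $g$.
\end{LMA}
\begin{proof}
Since $g^3=h^3=1$, Sylow's theorem lets us replace $h$ by a conjugate so
that $g$ and $h$ generate a $3$-group.  Let $W$ be an irreducible summand of
$V\otimes\CC$ for this group, so that $\dim W$ is a power of $3$.  The
operators $s=2g+1$ and $t=2h+1$ satisfy $s^2=t^2=-3$.  Hence $st+ts$
commutes with both of them, and is a scalar on $W$.  The algebra that they
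generate on $W$ is therefore spanned by $1$, $s$, $t$, and $st$.  By
Burnside's theorem $(\dim W)^2\leq4$, so that $\dim W=1$.  Thus $g$ and $h$
commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}.]
An equivalence of $F(M)$ with $F(N)$ restricts to an $\EE$-isometry of the
lattices.  Conversely, by Proposition \ref{weights} an $\EE$-isometry
matches the nonzero coordinate functionals of the two lattices, up to order
and unit factors.  This proves (a).

For (b), suppose first that $F(M)=\Row(T)$ and $F(N)=\Row(T')$, with $T$ and
$T'$ as in (\ref{twist}).  Consider the assignment
$(s,t)T\mapsto(s,-\ov{t})T'$, in which $s$ and $t$ are row vectors.  It fixes
the coordinates in the first block, and applies $c\mapsto-\ov{c}$ to those
in the second.  The remaining coordinates form triples, on which it acts by
$$
(\xi+\zeta^k\eta)_{k=0,1,2}\mapsto(\xi-\zeta^k\ov{\eta})_{k=0,1,2}.
$$
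Both triples have squared length $3|\xi|^2+3|\eta|^2$.  The assignment is
thus a well-defined $\RR$-linear bijection that preserves $q$.  The first
triple is in $\EE^3$ if and only if $\xi+\eta$ and $\theta\eta$ are in
$\EE$.  In that case $\eta+\ov{\eta}\in\ZZ$, so the second triple is in
$\EE^3$ as well.  The inverse map has the same form, so we have an isometry
of the lattices.

Conversely, identify $\Lambda(M)$ with $\Lambda(N)$ by an isometry, and
write $w=w_M=w_N$.  Let $V=\Lambda^\vee\otimes\RR$, and let $g$ and $h$ be
the operators on $V$ given by multiplication by $\zeta$ in the two module
structures.  The space $F(M)$ can be recovered up to equivalence from
$(V,w,g)$, as follows.  Make $V$ a complex space by letting $\zeta$ act as
$g$.  From each $\langle-g\rangle$-orbit in the support of $w$ choose a
vector $\chi$, and repeat it $w(\chi)$ times.  Write these vectors as the
columns of a matrix, and take its row-space.  In the same way, $F(N)$ is
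recovered from $(V,w,h)$.

The support of $w$ is finite and spans $V$, so the group $G$ of linear
automorphisms of $V$ preserving $w$ is finite.  It contains $g$ and $h$.
Conjugating $h$ in $G$ does not change the equivalence class recovered from
$(V,w,h)$, so by Lemma \ref{sylow} we may assume that $gh=hg$.  In the
complex structure defined by $g$ we then have $V=V_+\oplus V_-$, where $h$
acts as $\zeta$ on $V_+$ and as $\ov\zeta$ on $V_-$.  Coordinates for the
complex structure defined by $h$ are obtained by conjugating the coordinates
on $V_-$.

The function $w$ is invariant under the group generated by $-1$, $g$, and
$h$, which consists of the maps $(x,y)\mapsto\pm(\zeta^ix,\zeta^jy)$.  An
orbit of this group inside $V_+$ or $V_-$ is a single
$\langle-g\rangle$-orbit and also a single $\langle-h\rangle$-orbit.  Any
other orbit splits into three $\langle-g\rangle$-orbits, and also into three
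$\langle-h\rangle$-orbits.  In both cases these are represented by $(x,y)$,
$(x,\zeta y)$, and $(x,\zeta^2y)$.  With these representatives the two
matrices have the forms (\ref{twist}), up to the order of the columns.
\end{proof}

\section{Couples, and proof of Theorem 1.}

It remains to show that if the columns of $T$ and the columns of $T'$ are
both unimodular, then they represent isomorphic matroids.  This is
Proposition \ref{iso} below.

\subsection{Couples and their ternary matroids.}

A \emph{couple} on a finite set $E$ consists of vectors $x_e$ spanning a
complex space $V_+$ and vectors $y_e$ spanning a complex space $V_-$, for
$e\in E$, such that both of the families
$$
\Phi=\big((x_e,\zeta^ky_e)\big)_{e\in E,\,k\in\FF_3}
\qquad\text{and}\qquad
\Phi'=\big((x_e,\zeta^k\ov{y_e})\big)_{e\in E,\,k\in\FF_3}
$$
are unimodular.  Here $\ov{y_e}$ is $y_e$ regarded as a vector of the
conjugate space.  Let $\X$ and $\Y$ be the matroids on $E$ represented by
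$(x_e)$ and $(y_e)$.

For $S\subseteq E$, let $W_S$ be the span of the vectors $(x_e,0)$ and
$(0,y_e)$ with $e\in S$.  This space is spanned by members of $\Phi$.  By
Lemma \ref{uni}(b), deleting or contracting a set in both $\X$ and $\Y$
gives another couple, which we call a \emph{minor}.  We also obtain a couple
by exchanging the $x$'s with the $y$'s, by conjugating all the $y$'s, or by
negating both $x_e$ and $y_e$ for some $e$.  Finally, we may \emph{rescale},
by which we mean multiplying individual vectors $x_e$ or $y_e$ by elements
of $\mu_3$.  Rescaling changes $\Phi$ and $\Phi'$ only by unit factors and
by permutations within the triples indexed by the elements of $E$.

Let $L=L(\Phi)$, and put
$$
a_e=(x_e,y_e),\qquad d_e=(0,(\zeta-1)y_e),\qquad p_e=[d_e]\in L/\theta L.
$$
The vectors $a_e$ and $d_e$ generate $L$, and
\begin{equation}\label{triple}
[(x_e,\zeta^ky_e)]=[a_e]+kp_e.
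\end{equation}
For $\xi,\tau\in\EE^E$ we have
\begin{equation}\label{comb}
\sum_e(\xi_ea_e+\tau_ed_e)=\Big(\sum_e\xi_ex_e,\sum_e\eta_ey_e\Big),
\quad\text{where }\eta=\xi+(\zeta-1)\tau.
\end{equation}
Let $\Z$ be the matroid on $E$ represented over $\FF_3$ by $(p_e)$.  By a
\emph{relation} among some vectors we mean the list of coefficients of a
vanishing linear combination.

\begin{LMA}\label{meet}
In any couple the following hold.\\
\textup{(a)}\ If $\eta\in\EE^E$ is a relation among the $x_e$, or among the
$y_e$, then $[\eta]$ is a relation among the $p_e$.\\
\textup{(b)}\ A set $S$ is independent in $\Z$ if and only if it is
independent in both $\X$ and $\Y$.  In this case the vectors $a_e$ and $d_e$
with $e\in S$ form an $\EE$-basis of $L\cap W_S$.\\
\textup{(c)}\ If $\Z|A$ is connected, then
$r_\Z(A)=\min\{r_\X(A),r_\Y(A)\}$.
\end{LMA}
\begin{proof}
The vectors $(0,(\zeta-1)y_e)=d_e$ and
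$((\zeta-1)x_e,0)=(\zeta-1)a_e-d_e$ lie in $L$, and they reduce to $p_e$ and
$-p_e$.  This gives (a).  It also shows that a set which is dependent in
$\X$ or $\Y$ carries a relation over $\EE$.  We may take this relation not
to be divisible by $\theta$, so the set is dependent in $\Z$.  If $S$ is
independent in both $\X$ and $\Y$, then the vectors $a_e$ and $a_e+d_e$ with
$e\in S$ are independent members of $\Phi$ that span $W_S$.  The rest of (b)
follows from Lemma \ref{uni}.

For (c), matroid intersection gives a partition $A=A_1\cup A_2$ with
$$
r_\Z(A)=r_\X(A_1)+r_\Y(A_2)\geq r_\Z(A_1)+r_\Z(A_2).
$$
Since $\Z|A$ is connected, one of the parts is empty.
\end{proof}

By (b), forming $\Z$ commutes with deletion, and with contraction of sets
that are independent in $\Z$.  When an arbitrary set is contracted, the
quotient map sends each $p_e$ to the corresponding vector of the minor,
which is zero if $e$ was contracted.

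\subsection{Three restrictions.}

\begin{LMA}\label{small}
In any couple the following hold.\\
\textup{(a)}\ If $C$ is a circuit of $\Y$, then every component of $\X|C$ is
a circuit or a co-loop.\\
\textup{(b)}\ It is impossible that $E=C+e$, where $C$ is a four-element
spanning circuit of $\Y$ and $\{e,c\}$ is a base of $\X$ for every
$c\in C$.\\
\textup{(c)}\ Suppose that $\{1,2\}$ is independent in both $\X$ and $\Y$,
and that
$$
x_3=x_1+x_2,\quad x_4=x_1+ux_2,\quad y_3=y_1+y_2,\quad y_4=y_1+vy_2.
$$
Then $u=v\in\RR$.
\end{LMA}
\begin{proof}
For (a) and (b), consider a couple in which $E$ is the disjoint union of $C$
and $S$, where $C$ is a spanning circuit of $\Y$, $|S|=m-1$ with
$m\in\{1,2\}$, and $S+c$ is a base of $\X$ for every $c\in C$.  We claim
that $|C|\leq m+1$.

Since $|E|=\dim V_++\dim V_-$, we can form the determinant $\Delta(z)$ of
the vectors $(z_ex_e,y_e)$ relative to a basis of $L$.  This polynomial is
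homogeneous of degree $m$, has degree at most one in each variable, and maps
$\mu_3^E$ into $\{0\}\cup\mu_6$.  The coefficient of $\prod_{e\in S}z_e$ in
$\Delta$ is a linear form $\sum_{c\in C}\lambda_cz_c$, and each $\lambda_c$
is nonzero by Laplace expansion.  Now $(\zeta-1)^m\lambda_c$ is an $m$-fold
difference of values of $\Delta$ on $\mu_3^E$.  It therefore lies in $\EE$,
so that $|\lambda_c|\geq3^{-m/2}$.

The linear form is the average of $\Delta(z)\prod_{e\in S}\ov{z_e}$ over the
variables indexed by $S$, so its modulus on $\mu_3^C$ is at most $1$.  Hence,
for every real $t$,
$$
\sum_{c\in C}\ \max_{z_c\in\mu_3}\,
\mathrm{Re}(\mathrm{e}^{\mathrm{i}t}\lambda_cz_c)\leq1.
$$
The mean of the $c$-th term over $t\in[0,2\pi]$ is
$3\sqrt3\,|\lambda_c|/(2\pi)$.  Thus $|C|\leq2\pi/3<3$ if $m=1$, and
$|C|\leq2\pi/\sqrt3<4$ if $m=2$.  This proves the claim.

The case $m=2$ is (b).  For (a), let $D$ be a cocircuit of $\X|C$, restrict
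to $C$, and contract $C\drop D$.  The case $m=1$ shows that $|D|\leq2$.  So
every component of $(\X|C)^*$ has rank at most one, which is (a).

For (c), restrict to $\{1,2,3,4\}$ and compute determinants relative to
$x_1,x_2,y_1,y_2$.  The basis $a_1,d_1,a_2,d_2$ of $L$ has determinant of
modulus $3$.  The four vectors $(x_e,z_ey_e)$ have determinant
$$
(z_3-z_1)(vz_4-uz_2)-(z_4-z_1)(z_3-z_2).
$$
At $z=(1,\zeta,\zeta^2,\zeta)$ this equals $(1-\zeta)(v-u-\theta)$, and at
the conjugate point it equals $(1-\ov\zeta)(v-u+\theta)$.  Therefore
$|v-u\pm\theta|\leq|\theta|$ for both signs, which forces $u=v$.  Applying
the same argument to $\Phi'$ gives $u=\ov{v}$.
\end{proof}

\subsection{Reality.}

The shortest-path argument in the next proof is the one familiar from proofs
of unique representability, such as that of Camion's lemma on totally
unimodular signings.

\begin{LMA}\label{equal}
Suppose that $r_\X(E)=r_\Z(E)$.  Let $A\subseteq E$ be such that $\Z|A$ is
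connected and $r_\Y(A)=r_\Z(A)$.  Then $\Y|A=\Z|A$, and after rescaling, the
space of relations among $(y_e)_{e\in A}$ is spanned by real vectors.
\end{LMA}
\begin{proof}
Extend a base $B$ of $\Z|A$ to a base $B'$ of $\Z$.  Contract $B'\drop B$
and restrict to $A$.  This does not change $\Z|A$.  It does not change the
relations among $(y_e)_{e\in A}$ either, since $B$ spans $\Y|A$ and $B'$ is
independent in $\Y$.  Also, $B'$ is a base of $\X$.  We may therefore assume
that $A=E$ and that $B$ is a base of all three matroids.

For $e\notin B$ write $x_e=\sum_{b\in B}U_{be}x_b$ and
$y_e=\sum_{b\in B}U'_{be}y_b$.  By Lemma \ref{meet}(b) and (\ref{comb}), the
matrices $U$ and $U'$ have entries in $\EE$ and are congruent modulo
$\theta$.  Replacing $a_b,d_b$ by $a_e,d_e$ in the basis of $L$ multiplies
the determinant by $\pm U_{be}U'_{be}$, so this product is zero or a unit.
It is a unit exactly when $be$ is an edge of the fundamental graph of $\Z$.
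Rescale so that both matrices have entries $\pm1$ on a spanning tree of that
graph.  The two matrices are still congruent, so they agree on the tree.

Call a position $(b,e)$ \emph{good} if $U_{be}=U'_{be}\in\RR$.  The common
entry is then $0$ or $\pm1$.  The good positions with nonzero entries form a
connected graph $H$ on $E$.  Suppose that some position $(b,e)$ is not good,
and choose it with $b$ and $e$ as close as possible in $H$.  Let
$$
b=b_1,\ e_1,\ b_2,\ e_2,\ \ldots,\ b_m,\ e_m=e
$$
be a shortest path in $H$, so that $m\geq2$.  Every position $(b_i,e_j)$
other than $(b,e)$ is good, and its entry is zero unless it is an edge of
the path.

Contract the elements of $B$ that are not on the path, and also
$e_2,\ldots,e_{m-1}$.  In this minor $a_{b_m}=\pm a_{b_2}$.  After changes
of sign, the elements $b_2,b_1,e_1,e_m$ are as in Lemma \ref{small}(c), with
$(u,v)=\pm(U_{be},U'_{be})$.  Hence $(b,e)$ is good, a contradiction.

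Thus $U=U'$ is real.  It follows that $\X=\Y$, and both equal $\Z$ by Lemma
\ref{meet}(b).
\end{proof}

Say that a couple is \emph{tame} if $\Y|A=\Z|A$ for every component $A$ of
$\Y$.  In a tame couple, every circuit of $\Y$ is a circuit of $\Z$.

\begin{PROP}\label{tame}
If $\Z$ is connected and has no loops, and $r_\X(E)=r_\Z(E)$, then the
couple is tame.
\end{PROP}
\begin{proof}
Take a counterexample with $|E|$ as small as possible.  It has the following
properties.
\begin{itemize}
\item[(i)] $r_\Y(E)>r_\Z(E)$, and in particular $|E|\geq2$.
\item[(ii)] If $A$ is a nonempty proper subset of $E$ and $\Z|A$ is
connected, then the restriction to $A$ is tame.
\item[(iii)] If $\Z/e$ is connected and has no loops, then the contraction
by $e$ is tame and $\Y/e$ is disconnected.
\end{itemize}
Indeed, (i) follows from Lemma \ref{equal}.  In (ii), Lemma \ref{meet}(c)
shows that $r_\Z(A)$ equals $r_\X(A)$ or $r_\Y(A)$, and we use minimality in
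the first case and Lemma \ref{equal} in the second.  In (iii), tameness
follows from minimality; if $\Y/e$ were connected then it would equal
$\Z/e$, contrary to (i).

We first show that every circuit of $\Y$ is a circuit of $\Z$.  Call a
circuit of $\Y$ \emph{bad} if it is not, and suppose that $C$ is bad.  Then
$C$ properly contains a circuit of $\Z$, and $\Z|C=\X|C$ by Lemma
\ref{meet}(b).  For any $e\notin C$, (ii) shows that $\Z\drop e$ is
disconnected.  So $\Z/e$ is connected, and it has no loops since it has more
than one element.  Now $C$ is not a circuit of $\Z/e$, so by (iii) it is not
a circuit of $\Y/e$.  Hence $C$ spans $e$ in $\Y$.  We conclude that every
bad circuit spans $\Y$, and so has exactly $r_\Y(E)+1$ elements.

By (i), $\Z|C$ has nullity at least two.  By Lemma \ref{small}(a), two of
its components are circuits $D_1$ and $D_2$.  In particular $C\neq E$, and
we fix $e\notin C$.  By (iii), $\Y/e$ is disconnected and has no loops.
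Since $C$ spans it, $(\Y/e)|C$ is disconnected too.  This restriction has
nullity two and no co-loops, so it is the direct sum of two circuits $C_1$
and $C_2$, each with at least two elements.  The sets $C_1+e$ and $C_2+e$
are circuits of $\Y$ that are smaller than $C$.  They are not bad, so they
are circuits of $\Z$.  It follows that $\Z|(C+e)$ is connected, and (ii)
gives $E=C+e$.  The set $C$ spans $\Z$, and hence it spans $\X$.

Since $C_1$ and $C_2$ are independent in $\Z$, we can choose
$f_j\in D_j\cap C_1$ and $f_j'\in D_j\cap C_2$ for $j=1,2$.  Contract all
the other elements of $C$.  In the resulting minor,
$\{f_1,f_1',f_2,f_2'\}$ is a spanning circuit of $\Y$.  Also, $\{f_1,f_2\}$
is a base of $\X$, and $f_j'$ is parallel to $f_j$ in $\X$.  Thus $p_{f_1}$
and $p_{f_2}$ are independent in the minor.  The relation carried by the
circuit $C_1+e$ becomes $p_e=\pm p_{f_1}\pm p_{f_2}$.  By Lemma
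\ref{meet}(b), each $\{e,f_j\}$ is a base of $\X$, and hence so is each
$\{e,f_j'\}$.  This contradicts Lemma \ref{small}(b).  So there are no bad
circuits.

It follows that $\Z|A$ is connected whenever $\Y|A$ is.  If $\Y$ were
disconnected then (ii), applied to each of its components, would show that
the couple is tame.  So $\Y$ is connected.  Let $A$ be a maximal proper
subset of $E$ with $\Y|A$ connected, and fix $e\in E\drop A$.

If $A=E-e$ then $\Y\drop e=\Z\drop e$ by (ii).  As $e$ is a co-loop of
neither matroid, this contradicts (i).  Thus $|E\drop A|\geq2$.  Every
element of $A$ lies in a circuit of $\Y$ together with $e$, and each such
circuit contains $E\drop A$, by the maximality of $A$.  Removing $e$ from
these circuits gives circuits of both $\Y/e$ and $\Z/e$ that cover $E-e$ and
have an element in common.  So $\Y/e$ and $\Z/e$ are connected, with at
least two elements.  This contradicts (iii), and completes the proof.
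\end{proof}

A component $J$ of $\Z$ is \emph{$y$-real} if
$$
\sum_{e\in J}\left[\frac{\ov{\eta_e}-\eta_e}{\zeta-1}\right]p_e=0
$$
for every relation $\eta\in\EE^E$ among the $y_e$.  It is \emph{$x$-real} if
the same holds for every relation among the $x_e$.  Rescaling vectors
indexed outside $J$ does not affect these conditions.

\begin{PROP}\label{real}
Every couple can be rescaled so that each component of $\Z$ is $x$-real or
$y$-real.
\end{PROP}
\begin{proof}
It suffices to treat one component $J$.  If $J$ is a loop then there is
nothing to prove, so assume that it is not.  Let $B$ be a base of $\Z|J$,
and let $K_0$ be a base of $\Z\drop J$.  Then $B$ is independent in both
$\X/K_0$ and $\Y/K_0$.  Choose a maximal set $K$ with
$K_0\subseteq K\subseteq E\drop J$ such that $B$ is independent in both
$\X/K$ and $\Y/K$.  The vectors $(p_e)_{e\in B}$ remain independent when $K$
is contracted, so the relations among $(p_e)_{e\in J}$ do not change.  From
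now on our notation refers to this contraction.  Let $P$ be the span of
$(p_e)_{e\in J}$, and let $r=\dim P$.

Each remaining element $k\notin J$ was spanned by $K_0$ in $\X$ or in $\Y$,
so now $x_k=0$ or $y_k=0$.  By the maximality of $K$, the vector $a_k$ is
nonzero and lies in $W_B$.  Let $R_+$ be the set of these elements with
$x_k\neq0$, and let $R_-$ be the set of those with $y_k\neq0$.  Expand $a_k$
as in (\ref{comb}), using the basis of $L\cap W_B$ from Lemma \ref{meet}(b).
Then $\xi=0$ or $\eta=0$, so that $[\xi]=0$.  Hence $[a_k]$ is a nonzero
vector of $P$.  If $S\subseteq J$ is independent in $\Z$, then extending it
to a base of $\Z|J$ and using Lemmas \ref{uni}(c) and \ref{meet}(b) shows
that
\begin{equation}\label{span}
a_k\in W_S\quad\text{if and only if}\quad
[a_k]\in\mathrm{span}\{p_e:\ e\in S\}.
\end{equation}

We claim that $R_+$ or $R_-$ is empty.  Suppose that $k\in R_+$ and
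$l\in R_-$.  The vectors $(p_e)_{e\in J}$, $[a_k]$, and $[a_l]$ represent a
connected matroid, which has a cocircuit containing $k$ and $l$.  Let
$S\subseteq J$ be a base of the complementary hyperplane, and let $S+j$ be a
base of $\Z|J$.  By (\ref{span}), the vectors $a_k$ and $a_l$ lie in
$W_{S+j}$ but not in $W_S$.  Modulo $W_S$ they are therefore nonzero
multiples of $(x_j,0)$ and $(0,y_j)$.  Together with the three vectors
$(x_j,\zeta^iy_j)$ they form a $\U_{2,5}$ minor of the matroid of $\Phi$.
This is impossible, since that matroid is ternary.

Next, we claim that if there is some $k\in R_+$ then $r_\X(J)=r$.  By
(\ref{span}), every base of $\Z|J$ spans $k$ in $\X$.  So $\X/k$ and $\Y$
have no common independent set of size $r$ in $J$.  Matroid intersection
gives a partition $J=J_1\cup J_2$ with $r_{\X/k}(J_1)+r_\Y(J_2)\leq r-1$.
Here $J_1\neq\none$, since $r_\Y(J)\geq r$.  Moreover,
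$$
r_\Z(J_1)+r_\Z(J_2)\leq r_\X(J_1)+r_\Y(J_2)\leq r.
$$
Since $\Z|J$ is connected we have $J_2=\none$, and the claim follows.

If $R_+$ and $R_-$ are both empty, then $r_\X(J)=r$ or $r_\Y(J)=r$ by Lemma
\ref{meet}(c).  In every case, after exchanging the $x$'s and $y$'s if
necessary, we may therefore assume that $R_-=\none$ and $r_\X(J)=r$.  By
Proposition \ref{tame}, the restriction to $J$ is tame.  Apply Lemma
\ref{equal} in this restriction to each component of $\Y|J$.  After
rescaling, the space of relations among $(y_e)_{e\in J}$ is closed under
complex conjugation.

Finally, let $\eta\in\EE^E$ be a relation among the $y_e$ in the original
couple, rescaled accordingly.  Since $R_-=\none$, its restriction to $J$ is
a relation in the contraction.  So is the restriction to $J$ of
$(\ov\eta-\eta)/(\zeta-1)$, which has entries in $\EE$.  By Lemma
\ref{meet}(a), $J$ is $y$-real.
\end{proof}

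\subsection{Proof of Theorem 1.}

\begin{PROP}\label{iso}
In any couple, the matroids represented by $\Phi$ and $\Phi'$ are
isomorphic.  The isomorphism can be chosen so that, for each $e\in E$, it
matches the two triples indexed by $e$.
\end{PROP}
\begin{proof}
Rescale as in Proposition \ref{real}.  Put $s_e=1$ if the component of $\Z$
containing $e$ is $y$-real, and $s_e=-1$ otherwise.  Define $L'$, $a_e'$,
$d_e'$, and $p_e'$ from $\Phi'$ in the same way that $L$, $a_e$, $d_e$, and
$p_e$ were defined from $\Phi$.

Since the $a_e'$ and $d_e'$ generate $L'$, every relation among their
reductions is the reduction of a relation $(\xi,\tau')$ over $\EE$.  By
(\ref{comb}), $\xi$ is a relation among the $x_e$, and
$\xi+(\zeta-1)\tau'=\ov\eta$ for some relation $\eta$ among the $y_e$.  As
$[\eta]=[\ov\eta]=[\xi]$, the vector $\tau=(\eta-\xi)/(\zeta-1)$ lies in
$\EE^E$, and $(\xi,\tau)$ is a relation among the $a_e$ and $d_e$.  Now
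$$
\tau'=\tau+\frac{\ov\eta-\eta}{\zeta-1}
=-\ov\zeta\,\ov\tau+\frac{\ov\xi-\xi}{\zeta-1}.
$$
Use the first expression on the $y$-real components, and the second on the
others, which are $x$-real.  For every component $J$ this gives
$\sum_{e\in J}s_e[\tau_e']p_e=\sum_{e\in J}[\tau_e]p_e$.  Consequently
$$
\sum_{e\in E}\big([\xi_e][a_e]+[\tau_e']s_ep_e\big)
=\sum_{e\in E}\big([\xi_e][a_e]+[\tau_e]p_e\big)=0.
$$

So there is a linear map from $L'/\theta L'$ to $L/\theta L$ that sends
$[a_e']$ to $[a_e]$ and $p_e'$ to $s_ep_e$.  It is a surjection between
spaces of the same dimension, and hence a bijection.  By (\ref{triple}) it
sends $[(x_e,\zeta^k\ov{y_e})]$ to $[(x_e,\zeta^{s_ek}y_e)]$.  Lemma
\ref{uni}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
By Theorem \ref{class}(b), the spaces $F(M)$ and $F(N)$ are equivalent to
the row-spaces of matrices $T$ and $T'$ as in (\ref{twist}).  By Subsection
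2.2, the columns of these matrices are unimodular families that represent
$(\M_\bullet)^*$ and $(\N_\bullet)^*$.  Let the vectors $(x_e,y_e)$ be the
columns of
$$
\begin{bmatrix}X_0&O&X_1\\O&Y_0&Y_1\end{bmatrix}.
$$
Up to unit factors, $\Phi$ and $\Phi'$ consist of the columns of $T$ and
$T'$, with each column of the first two blocks taken three times.  So we
have a couple.  The isomorphism of Proposition \ref{iso} respects the
triples, so it survives the deletion of the extra copies.  Thus
$(\M_\bullet)^*$ and $(\N_\bullet)^*$ are isomorphic, and so are
$\M_\bullet$ and $\N_\bullet$.
\end{proof}

\section{Concluding observations.}

\subsection{Lengths.}

Given positive real lengths $\ell=(\ell_e)_{e\in E}$, let $\Lambda(M,\ell)$
be the group $\Lambda(M)$ with the form $\sum_e\ell_e|\beta(e)|^2$.  Let
$\co(\M)$ be obtained from $\M_\bullet$ by contracting all but one element
of each series class, and give that element the total length of its class.
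The following extends the results of \cite{CV,BMV} beyond regular matroids.

\begin{THM}
Let $M$ and $N$ be $\sqrt[6]{1}$ matrices, representing $\M$ and $\N$.  If
$\Lambda(M,\ell)$ and $\Lambda(N,\ell')$ are isometric, then there is a
length-preserving isomorphism from $\co(\M)$ to $\co(\N)$.
\end{THM}
\begin{proof}
For $\phi\neq0$, let $w_M(\phi^\flat)$ now be the total length of the
elements $e$ with $\phi\in\mu_6\phi_e$.  Proposition \ref{extremal} allows
real weights, so the proof of Proposition \ref{weights} still applies.  In
the proof of Theorem \ref{class}(b), take each orbit representative $\chi$
just once, and give it length $w(\chi)$.  The resulting matrices $T$ and
$T'$ represent $\co(\M)^*$ and $\co(\N)^*$.  Corresponding columns have the
same length, and lengths are constant on each triple.  The isomorphism from
Proposition \ref{iso} therefore preserves lengths.
\end{proof}

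\subsection{The lattice of Eisenstein cuts.}

Let $\Gamma(M)=\Row(M)\cap\EE^E$.  In the notation of Subsection 2.2, this
is the lattice of flows of $[-Q^{\mathsf T}\ I]$, which represents $\M^*$.
Theorem \ref{main} thus has a dual form.

\begin{CORO}
Let $M$ and $N$ be $\sqrt[6]{1}$ matrices, representing $\M$ and $\N$.  If
$\Gamma(M)$ and $\Gamma(N)$ are isometric, then $\M$ and $\N$ become
isomorphic when their loops are deleted.
\end{CORO}

\subsection{Two examples.}

Let $\omega=\mathrm{e}^{\pi\mathrm{i}/3}$, and note that the differences
among $0$, $1$, and $\omega$ are all units.  We specify a lattice of flows
by a unimodular family of coordinate functionals.  Every unimodular family
arises in this way:\ put it in the form $[-Q^{\mathsf T}\ I]$ and take
$M=[I\ Q]$.

\begin{EG}\label{eg1}
A matroid on twelve elements with two non-isometric lattices of Eisenstein
flows.
\end{EG}

For $u\in\{\omega,\ov\omega\}$, take the columns of
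$$
\begin{bmatrix}
1&1&1&0&0&0\\
0&0&0&1&1&1\\
0&1&\omega&0&1&u
\end{bmatrix}
$$
with multiplicities $1,2,3,1,2,3$.  Both families are unimodular, and they
represent the same connected matroid, which consists of two three-point
lines in a plane.  Suppose that the lattices are isometric, and take $T$ and
$T'$ from Theorem \ref{class}(b).

The map $(x,y)\mapsto(x,\zeta y)$ permutes the columns of $T$, up to unit
factors.  So a column with $x\neq0$ and $y\neq0$ would give three collinear
points of equal multiplicity, and there are no such points.  By
connectivity, either all columns have $y=0$ or all have $x=0$.  The two
spaces of flows are therefore equivalent up to complex conjugation.

However, each line has three points ordered by multiplicity, and a fourth
point where it meets the other line.  So each line has a well-defined
cross-ratio.  The two cross-ratios are equal when $u=\omega$ and distinct
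when $u=\ov\omega$, a contradiction.

Without the multiplicities, the two families are equivalent by a map that
exchanges the fourth and fifth columns.  This accounts for the isometry
observed in \cite{SW} for the two representations of
$\U_{2,4}\oplus_2\U_{2,4}$.

\begin{EG}\label{eg2}
A connected matroid with two isometric lattices of Eisenstein flows that are
not $\EE$-isometric, even after complex conjugation.
\end{EG}

Let $V_+$ have basis $x_1,x_2,x'$, let $V_-$ have basis $y,y'$, and put
$s=x_1-x_2$ and $t=\theta y$.  Take each of the six vectors $x_i+\zeta^ky$
once, and take each of the triples
$$
x',\ x'+s,\ x'+\omega s
\qquad\text{and}\qquad
y',\ y'+t,\ y'+\omega t
$$
with multiplicities $2,3,4$.  The matroid is connected.  A base contains one
or two vectors from each displayed triple.  Its determinant is thus a unit
times the determinant, relative to $x_1,x_2,y$, of three of the eight
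vectors $x_i+\zeta^ky$, $s$, and $t$.  Every such nonzero determinant is a
unit times $\theta$, so the family is unimodular.

The family has the form $T$, and the same calculation shows that $T'$ is
unimodular.  By Theorem \ref{class}(b) the two lattices are isometric.  The
line of each displayed triple has a distinguished fourth point, $s$ or $t$,
where it meets the span of the other vectors.  The two resulting
cross-ratios are equal for $T$ and distinct for $T'$.  By Theorem
\ref{class}(a), the lattice of $T'$ is $\EE$-isometric neither to the
lattice of $T$ nor to its conjugate.

\end{document}
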